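\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Enr}{\mathbf{Enr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\title{Biequivalences and strict inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every tricategory is triequivalent to a $\Gray$-category in which every biequivalence 1-cell and every equivalence 2-cell is an isomorphism. After this replacement, the biadjoint biequivalences of Gurski's theorem can all be taken to have identities as their units, counits and higher cells. We then prove a corresponding result for the cells of all dimensions in an $(\infty,n)$-category, and determine exactly when it holds for $n=\infty$.
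\end{abstract}

\section*{Introduction}

An inverse in a category is governed by two equations. In a bicategory these equations become a unit and a counit, which must be chosen with care if they are to satisfy the triangle identities. In a tricategory the triangle identities become 3-cells with axioms of their own. Gurski \cite{gur} proved that a careful choice is always possible: each biequivalence in a tricategory extends to a biadjoint biequivalence. The notion goes back to Verity \cite{ver}, and Lack \cite{lack3} had treated the case of $\Gray$-categories.

This theorem has since been extended in several ways. Pstr\k{a}gowski \cite{pst} and Ara\'ujo \cite{araujo} proved essential uniqueness of coherent adjunction data in dimensions three and four, and Riehl and Verity \cite{rv} did so homotopy coherently. Coherent walking equivalences for $\omega$-categories are studied in \cite{hlor,fhm,had}. In each case one starts with a single cell and supplies the coherence data that it lacks.

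The aim here is to show that such data can be eliminated, for all weakly invertible cells at once. Say that a $\Gray$-category \emph{has strict inverses} if each of its biequivalence 1-cells and each of its equivalence 2-cells is an isomorphism. Our main result is that \emph{every tricategory is triequivalent to a $\Gray$-category with strict inverses}. There a biequivalence $f$ belongs to the biadjoint biequivalence $f\dashv f^{-1}$ whose remaining cells are all identities. The result therefore strengthens both Gurski's theorem and the coherence theorem of Gordon, Power and Street \cite{gps}. The replacement is given by a left adjoint, and it induces an equivalence of homotopy theories.

When \emph{all} cells are weakly invertible, results of this kind are classical. They are the strictification of 2-groups (see \cite{bl}) and the theorem of Joyal and Tierney on $\Gray$-groupoids (see \cite{ber,lack3}). We have not found the general case in the literature, and the non-invertible cells cause two difficulties. A composite or whiskering of non-invertible cells can be an equivalence, so it is not enough to strictify the largest subgroupoid. Moreover, adjoining an inverse creates new composites, some of which are again equivalences.

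The proof has three steps. We first show that repeatedly inverting arrows in a free category gives the same answer whether it is done strictly or homotopy coherently. We then use this to invert the equivalence 1-cells in a cofibrant enriched category without changing its homotopy type. Finally we show that the resulting operation on 2-categories respects the Gray tensor product, so that it can be applied to the 2-cells of a $\Gray$-category as well.

The same method works in every dimension. We show that each $(\infty,n)$-category has a model which is a weak $\omega$-category with strict composition, identities and whiskering, and in which every weakly invertible cell of every dimension is an isomorphism. For $n=\infty$ such a model exists if and only if the $(\infty,\infty)$-category is coinductively complete in the sense of \cite{orw}. The input to this theorem is a complete Segal $\Theta$-space. We prove that its models are unique up to weak equivalence, but we do not prove a general comparison between algebraic and homotopical higher categories.

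Section 1 concerns free categories. Section 2 treats bicategories, and Section 3 proves the main result. Sections 4 and 5 set up the higher-dimensional notions, and Section 6 proves the theorem in all dimensions. Section 7 gives an application to monoidal bicategories. The higher categories being strictified are always small.

\section{Inverting arrows in free categories}

We write $\infty$-category for $(\infty,1)$-category, and regard categories as $\infty$-categories by taking nerves. A category is \emph{free} if it is free on a directed graph. It is then also the free Segal space, and the free $\infty$-category, on that graph.

Let $\mathbf 2\to\mathbb I$ be the inclusion of the free arrow in the free isomorphism. It generates an orthogonal factorization system on the ordinary category $\Cat$, whose right class consists of the conservative functors. Following Joyal \cite{joy}, we call the functors in the left class \emph{iterated localizations}. They are bijective on objects, and we take them to be identities on objects.

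The same functor generates a factorization system on $\Cat_\infty$ \cite[5.5.5.7]{htt}, again with the conservative functors as right class. We call the maps in its left class \emph{iterated $\infty$-localizations}. Every diagonal $Z\to Z\times Z$ is conservative, so these maps are epimorphisms: precomposition with one of them is an inclusion of components on mapping spaces.

The first lemma uses the classical rigidity of minimal fibrations.

\begin{lemma}\label{cover}
For every small $\infty$-category $D$ there are a category $D^\flat$ and a conservative functor $r:D^\flat\to D$ which is essentially surjective and surjective on $\pi_0$ of mapping spaces.
\end{lemma}
\begin{proof}
Take $D$ to be a quasi-category. The contravariant model structure on simplicial sets over $D$ presents the presheaves of spaces on $D$. Each fibrant object has a minimal model, and a weak equivalence between minimal fibrant objects is an isomorphism \cite[Section 5.1]{cis}. Choose a minimal model $P_x$ of $D_{/x}\to D$ for each object $x$, and let $D^\flat(x,y)$ be the set of maps $P_x\to P_y$ over $D$.

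The functor from $D^\flat$ to presheaves has the representables as its essential image, so the Yoneda lemma gives an essentially surjective functor $r:D^\flat\to D$. Every homotopy class of maps is represented, since each $P_x$ is fibrant and cofibrant. Minimality makes $r$ conservative.
\end{proof}

\begin{lemma}\label{key}
If $F$ is free, every iterated localization $j:F\to A$ is an iterated $\infty$-localization.
\end{lemma}
\begin{proof}
Factor $j$ in $\Cat_\infty$ as an iterated $\infty$-localization $l:F\to D$ followed by a conservative functor $c:D\to A$. Take $r:D^\flat\to D$ as in Lemma \ref{cover}. Lifting the vertices and edges which generate $F$ gives a functor $m:F\to D^\flat$ with $rm\simeq l$, and hence an isomorphism $\zeta:crm\cong j$ of ordinary functors.

Let $E$ be the category of triples $(d,a,\xi:crd\cong a)$ with $d\in D^\flat$ and $a\in A$. The projection $\pi:E\to A$ is conservative because $cr$ is. The functor $m'=(m,j,\zeta):F\to E$ satisfies $\pi m'=j$. Orthogonality in $\Cat$ gives $s:A\to E$ with $sj=m'$ and $\pi s=1$.

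The isomorphisms $\xi$ identify the composite $E\to D^\flat\to D\to A$ with $\pi$, as functors under $F$. Consequently
\[
A\xrightarrow{\ s\ }E\longrightarrow D\xrightarrow{\ c\ }A
\]
exhibits $j$ as a retract of $l$ under $F$. The left class of a factorization system is closed under retracts.
\end{proof}

\begin{remark}
In particular, the $\infty$-categorical localization of a free category at any set of arrows is an ordinary category. For a set of generating arrows this is due to Dwyer and Kan \cite{dk}. The general statement is analogous to results of Bergman and Dicks \cite{bd} on universal localizations of hereditary rings.
\end{remark}

Now let $V$ be either $\Cat$ with the cartesian product, or the category $\Gray$ of 2-categories with the Gray tensor product. The weak equivalences are the equivalences and the biequivalences, respectively. Each is a left proper, tractable, symmetric monoidal model category with cofibrant unit, satisfying the monoid axiom; for $\Gray$ see \cite{lack2}. Write $V_\infty$ for the associated monoidal $\infty$-category.

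The category $V\text{-}\Cat_O$ of $V$-categories with a fixed set $O$ of objects has a model structure whose weak equivalences and fibrations are defined locally. Its cofibrant objects are locally cofibrant. We use the following two results.
\begin{itemize}
\item[(R)] The $\infty$-category associated to $V\text{-}\Cat_O$ is canonically equivalent to the $\infty$-category $\Enr_O(V_\infty)$ of $V_\infty$-enriched $\infty$-categories with set of objects $O$ \cite[Section 5]{hau}.
\item[(P)] In $V\text{-}\Cat_O$, the pushout along a cofibration of a weak equivalence between locally cofibrant objects is a weak equivalence \cite[Theorem 0.1]{bb}; see also \cite[Theorem 8.1]{muro}.
\end{itemize}
We regard categories as locally discrete $V$-categories. For a $V$-category $Q$, let $\tau Q$ be its homotopy category, whose arrows are isomorphism classes, respectively equivalence classes, of 1-cells. A 1-cell is an equivalence, respectively a biequivalence, exactly when it is invertible in $\tau Q$.

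\begin{proposition}\label{push}
Let $F$ be a free category with set of objects $O$, and let $F\to Q$ be a cofibration in $V\text{-}\Cat_O$. Factor $F\to\tau Q$ as an iterated localization $j:F\to A$ followed by a conservative functor. Then $Q\to Q\amalg_F A$ is locally a weak equivalence.
\end{proposition}
\begin{proof}
Factor $j$ in $V\text{-}\Cat_O$ as a cofibration $F\to\widetilde A$ followed by a weak equivalence. Since $F$ is cofibrant, $Q\amalg_F\widetilde A$ is a homotopy pushout. Both $\widetilde A$ and $A$ are locally cofibrant, so $Q\amalg_F\widetilde A\to Q\amalg_F A$ is a weak equivalence by (P). By (R) we may therefore compute the pushout in $\Enr_O(V_\infty)$.

Write $\Spc$ for the $\infty$-category of spaces. The colimit-preserving monoidal functor $\Spc\to V_\infty$ has right adjoint $\Map(1,-)$, and so induces an adjunction
\[
\Enr_O(\Spc)\rightleftarrows\Enr_O(V_\infty).
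\]
The left-hand side is the full subcategory of $O/\Cat_\infty$ on the essentially surjective functors \cite{gh,afflag}. The left adjoint sends a category to the corresponding locally discrete $V$-category. The right adjoint sends $Q$ to an $\infty$-category $Q_\infty$ with homotopy category $\tau Q$.

By Lemma \ref{key}, $j$ is an epimorphism in $\Cat_\infty$, and hence in $\Enr_O(\Spc)$. Left adjoints preserve epimorphisms, so $A\amalg_F A\simeq A$ in $\Enr_O(V_\infty)$. Since $Q_\infty\to\tau Q$ is conservative, Lemma \ref{key} also extends $F\to Q_\infty$ along $j$. Thus $F\to Q$ factors through $A$ in $\Enr_O(V_\infty)$, and there
\[
Q\amalg_F A\simeq Q\amalg_A(A\amalg_F A)\simeq Q .\qedhere
\]
\end{proof}

\section{Equivalences and isomorphisms in bicategories}

Every bicategory is biequivalent to a 2-category whose underlying category is free, so it is enough to consider those.

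\begin{definition}
A 2-category \emph{has strict inverses} if each of its equivalences is an isomorphism.
\end{definition}

Let $H$ be the 2-category freely generated by 1-cells $f,g$ and isomorphisms $gf\cong1$, $fg\cong1$. Having strict inverses means being orthogonal to the 2-functor from $H$ which strictly inverts $f$. The 2-categories with strict inverses thus form a reflective subcategory. We write $L$ for the reflection.

\begin{theorem}\label{two}
If the underlying category of a 2-category $K$ is free, then $K\to LK$ is a biequivalence which is the identity on objects.
\end{theorem}
\begin{proof}
Let $F$ be the underlying category. The inclusion $F\to K$ is bijective on objects and 1-cells. It therefore lifts against every locally fully faithful 2-functor, and so is a cofibration. Form $F\to A\to\tau K$ as in Proposition \ref{push}, and put $K'=K\amalg_F A$. Then $K\to K'$ is a biequivalence.

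The underlying category functor preserves colimits, since it has a right adjoint which inserts one 2-cell between any two parallel arrows. Hence $K'$ has underlying category $A$. As $A\to\tau K\cong\tau K'$ is conservative, $K'$ has strict inverses.

Let $K\to N$ be a 2-functor, where $N$ has strict inverses and underlying category $N_0$. Then $N_0\to\tau N$ is conservative, and $F\to\tau N$ factors through $A$. So $F\to N_0$ extends to $A$. The extension is unique because $F\to A$ is an epimorphism. Thus $K\to N$ extends uniquely to $K'$, and $K'=LK$.
\end{proof}

\begin{remark}\label{needfree}
Some freeness hypothesis is necessary. Let $K$ be a small version of the 2-category of finite groupoids. Each projection $X\times\mathbb I\to X$ becomes an isomorphism in $LK$, so the canonical 2-cell between its two evident sections becomes an identity. Every 2-cell of $K$ is a whiskering of one of these. Hence $K\to LK$ sends all 2-cells to identities.
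\end{remark}

The next lemma is an instance of Day's reflection theorem \cite{day}.

\begin{lemma}\label{local}
For any $\Gray$-category $G$, the 2-categories $L(G(x,y))$ are the homs of a $\Gray$-category $L_*G$. The units form a $\Gray$-functor $G\to L_*G$, which is universal among $\Gray$-functors to $\Gray$-categories whose homs have strict inverses.
\end{lemma}
\begin{proof}
The internal hom $\mathrm{Ps}(K,N)$ of $\Gray$ consists of 2-functors, pseudonatural transformations and modifications. Suppose that $N$ has strict inverses, and let $\alpha$ be an equivalence in $\mathrm{Ps}(K,N)$. Its components are equivalences, and hence isomorphisms. The formulas
\[
\beta_x=\alpha_x^{-1},\qquad \beta_f=\beta_y\,\alpha_f^{-1}\,\beta_x\quad(f:x\to y)
\]
define a pseudonatural transformation strictly inverse to $\alpha$. So $\mathrm{Ps}(K,N)$ has strict inverses.

Transposing one variable at a time, we see that every 2-functor $K_1\otimes\dots\otimes K_m\to N$ extends uniquely to $LK_1\otimes\dots\otimes LK_m$. The case $m=2$ defines composition in $L_*G$. Uniqueness for $m=3$ and $m=1$ gives the associativity and unit laws. A $\Gray$-functor as in the statement extends uniquely on each hom, and the extension preserves composition by uniqueness for $m=2$.
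\end{proof}

\section{Biequivalences in tricategories}

\begin{definition}
A $\Gray$-category \emph{has strict inverses} if each biequivalence is an isomorphism in its underlying category and each hom-2-category has strict inverses.
\end{definition}

As before, these are orthogonality conditions in a locally presentable category. They define a reflective subcategory, whose reflection we denote by $\Lambda$.

We use Lack's model structure on $\Gray$-categories \cite{lack3}. Its weak equivalences are the triequivalences. Its generating cofibrations adjoin an object, a 1-cell, a 2-cell, a 3-cell, or an equation between parallel 3-cells.

\begin{lemma}\label{cells}
Let $Q$ be a cell complex for these generators, with set of objects $O$ and underlying category $F$. Then $F$ is free and $F\to Q$ is a cofibration in $\Gray\text{-}\Cat_O$. For any identity-on-objects functor $F\to A$, the pushout $Q\amalg_F A$ has underlying category $A$, and each of its hom-2-categories has a free underlying category.
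\end{lemma}
\begin{proof}
The functors taking a $\Gray$-category to its set of objects, its underlying category and its underlying sesquicategory have right adjoints, given by adding unique higher cells. They therefore preserve colimits. Attaching a cell thus leaves the cells of lower dimension unchanged, and we may attach the cells of $Q$ in order of dimension. After the 1-cells have been attached we have $F$, which proves the first assertion.

The pushout is obtained from $A$ by attaching 2-cells, 3-cells and equations. Its underlying sesquicategory is therefore obtained from $A$ by freely adjoining the generating 2-cells $\gamma$. The 2-cells of this sesquicategory are the composable strings of formal whiskerings $(a,\gamma,a')$, where $a,a'$ are arrows of $A$. Its hom-categories are therefore free.
\end{proof}

\begin{proposition}\label{unit}
For every cofibrant $\Gray$-category $Q$, the unit $Q\to\Lambda Q$ is a triequivalence which is bijective on objects.
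\end{proposition}
\begin{proof}
The assertion passes to retracts, so assume that $Q$ is a cell complex. Factor $F\to\tau Q$ through $A$ as in Proposition \ref{push}, and consider
\[
Q\longrightarrow Q'=Q\amalg_F A\longrightarrow Q''=L_*Q'.
\]
Both maps are identities on objects. By Lemma \ref{cells}, Proposition \ref{push} applies to the first and Theorem \ref{two} applies to each hom of the second. So both are local biequivalences.

The homs of $Q''$ have strict inverses by construction. Theorem \ref{two} also shows that $Q'\to Q''$ is the identity on 1-cells, so the underlying category of $Q''$ is still $A$. Since $A\to\tau Q\cong\tau Q''$ is conservative, every biequivalence in $Q''$ is an isomorphism.

Finally, let $Q\to N$ be a $\Gray$-functor, where $N$ has strict inverses. It extends uniquely to $Q'$ by the last paragraph of the proof of Theorem \ref{two}. It then extends uniquely to $Q''$ by Lemma \ref{local}. Hence $Q''=\Lambda Q$.
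\end{proof}

The main result now follows.

\begin{theorem}\label{main}
Every tricategory is triequivalent to a $\Gray$-category in which every biequivalence 1-cell and every equivalence 2-cell is an isomorphism. Moreover, the inclusion of these $\Gray$-categories among all $\Gray$-categories becomes an equivalence of $\infty$-categories on inverting the triequivalences.
\end{theorem}
\begin{proof}
A tricategory is triequivalent to some $\Gray$-category $G$ \cite{gps}. If $C$ is a functorial cofibrant replacement, Proposition \ref{unit} gives natural triequivalences
\[
G\longleftarrow CG\longrightarrow\Lambda CG .
\]
This proves the first statement, and shows that $\Lambda C$ preserves triequivalences. If $G$ already has strict inverses, then $CG\to G$ factors through a natural map $\Lambda CG\to G$, which is a triequivalence by two-out-of-three. Thus $\Lambda C$ is a homotopy inverse to the inclusion.
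\end{proof}

\begin{remark}
An isomorphism $f$ in a $\Gray$-category gives a biadjoint biequivalence $f\dashv f^{-1}$ with identities for all the remaining data. The two axioms hold because an interchanger involving an identity 2-cell is an identity. Transporting along triequivalences, as in \cite[Section 4]{gur}, recovers Gurski's theorem. The choice $f\mapsto f^{-1}$ is also involutive, reverses composition strictly, and is preserved by every $\Gray$-functor. Interchange is the only weakness that remains, and it cannot be removed in general \cite{gps}.
\end{remark}

\section{Definitions in higher dimensions}

An \emph{$(\infty,\infty)$-category} will mean a complete Segal $\Theta$-space, the case $n=\infty$ of Rezk's definition \cite{rezk}. These form an $\infty$-category $\Cat_\omega$, which contains $\Theta$ and the $(\infty,n)$-categories as full subcategories. Each $X\in\Cat_\omega$ has an underlying complete Segal space $X^{(1)}$ and homs $X(x,y)\in\Cat_\omega$. A cell is \emph{invertible} if it is invertible as an arrow of the appropriate iterated hom.

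Write $D_k$ for the globular set representing a $k$-cell and $\partial D_k$ for its boundary. The cells of $X$ form a globular space, and $X(G)$ denotes the space of maps to it from a globular set $G$. For a globular pasting scheme $\theta$, let $\bar\theta\in\Theta$ be the strict $\omega$-category that it generates. The Segal condition says that $X(\theta)\simeq\Map(\bar\theta,X)$.

\begin{definition}
The \emph{weakly invertible} cells form the largest class $W$ of cells of positive dimension with the following property: for each $u:x\to y$ in $W$ there are a cell $v:y\to x$ and cells $1_x\to vu$ and $uv\to1_y$ in $W$. We call $X$ \emph{coinductively complete} if all its weakly invertible cells are invertible; compare \cite{orw}.
\end{definition}

Downward induction on dimension shows that an $(\infty,n)$-category with $n$ finite is coinductively complete. The definition of weak invertibility uses only identities and binary composites, so it also applies to the algebraic structures below.

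We next describe composition and whiskering without interchange. Let $\Seg$ be the $\infty$-category of Segal spaces, not necessarily complete. Its discrete objects form the ordinary category $\Cat$. For a functor $A:B\to\Seg$, let $B^A\to B$ be the cocartesian fibration whose fibre over $b$ is the $\infty$-category associated to $A(b)^\op\times A(b)$. The twisted arrow construction gives a functor $\Hom_A:B^A\to\Spc$.

\begin{definition}
A \emph{tower} over an $\infty$-category $I$ consists of functors $A_k:B_k\to\Seg$ for $k\geq0$, where $B_0=I$ and $B_{k+1}=B_k^{A_k}$, together with equivalences $\ob A_{k+1}\simeq\Hom_{A_k}$. A \emph{precategory} is a tower over a point in which all the Segal spaces are discrete.
\end{definition}

A tower over a point has an underlying globular space, whose $k$-cells with boundary $b$ are the points of $\ob A_k(b)$. In a precategory, $B_k$ is the ordinary category of parallel pairs of $(k-1)$-cells and whiskering operations, and $A_k(b)$ is the category of $k$-cells and $(k+1)$-cells over $b$. So a precategory is a globular set with strictly associative and unital composition, strictly functorial whiskering, and no interchange law. This notion is due to Makkai; see \cite{fm}. An \emph{isomorphism} in a precategory means an isomorphism in some $A_k(b)$.

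Towers are classified by an $\infty$-category $\mathbf P=\lim_k\mathbf P_k$. Here $\mathbf P_0=\Spc$ records $\ob A_0$. The next stage $\mathbf P_{k+1}$ is the pushforward of $B_k\times_{\Spc}\Seg$ along the universal $B_k\to\mathbf P_k$, which exists because cocartesian fibrations are exponentiable \cite{affib}. A morphism $p$ of $\mathbf P$ is a tower over $\mathbf 2$. It therefore consists of successive natural transformations
\[
A_k\longrightarrow A'_k\circ p_k,
\]
where $p_k:B_k\to B'_k$ and, for $k\geq1$, the map on objects are determined by the previous stages. In particular, precategories and their strict homomorphisms form a full subcategory of $\mathbf P$.

Every family $X:B\to\Cat_\omega$ determines a tower. Put $A_0=X^{(1)}$. For $t\in\Theta$, evaluate $X$ on the objects $[m]^\op\star[m]$ of $\Theta=\Delta\wr\Theta$, with the middle edge labelled by $t$ and all other edges by a point. By the Segal condition, the resulting simplicial space is a left fibration over $A_0^\op\times A_0$, naturally in $B$ and $t$, with fibres $X(x,y)(t)$. This gives a family $B^{A_0}\to\Cat_\omega$ of homs, whose spaces of objects form $\Hom_{A_0}$. Iterating defines a functor $U:\Cat_\omega\to\mathbf P$, which does not change the globular space of cells.

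Finally we add weak interchange and all higher coherences, by the method of iterated algebraic injectivity \cite{bou}. We define locally finitely presentable categories $\Alg_i$ of structured globular sets, with free functors $\Fr_i$, such that strict $\omega$-categories carry each structure. We write $Z[g]$ for the result of attaching a $k$-cell $g$ to $Z$, that is, a pushout of $\Fr_i\partial D_k\to\Fr_iD_k$.

\begin{definition}
Let $\Alg_0$ be the category of precategories. An \emph{operation} $\varphi$ of stage $i$ consists of a pasting scheme $\theta$, a map $\partial D_k\to\Fr_i\theta$ with $k\geq1$, and a $k$-cell $w$ of $\bar\theta$ filling the composite $\partial D_k\to\Fr_i\theta\to\bar\theta$. Put $E_\varphi=(\Fr_i\theta)[g]$, where $g$ has the given boundary.

An object of $\Alg_{i+1}$ is an object $S$ of $\Alg_i$ with a chosen extension $\bar a:E_\varphi\to S$ for every such $\varphi$ and every $a:\Fr_i\theta\to S$. Morphisms preserve these choices. In a strict $\omega$-category, $\bar a$ is given by evaluating $w$. A \emph{semistrict $\omega$-category} is an object of $\Alg_\omega=\lim_i\Alg_i$. It \emph{has strict inverses} if each of its weakly invertible cells is an isomorphism.
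\end{definition}

A \emph{trivial fibration} is a map with the right lifting property against all $\partial D_k\to D_k$. By construction $\Fr_\omega\theta=\operatorname{colim}_i\Fr_i\theta\to\bar\theta$ is a trivial fibration. The generating operations of a coherator for $\omega$-categories can therefore be interpreted in $\Alg_\omega$ one after another. So a semistrict $\omega$-category is a weak $\omega$-category in the sense of Maltsiniotis \cite{mal}, and hence in the sense of Batanin and Leinster by work of Ara and Bourke; see \cite{bou}.

\section{Weak functors and models}

We now define weak functors from a semistrict $\omega$-category $S$ to an $(\infty,\infty)$-category $X$. Such a functor is a map of towers $S\to UX$ together with a path, for each instance of each added operation, comparing its values in $S$ and in $X$.

A \emph{cellular extension} in $\Alg_i$ is a transfinite composite of cell attachments. An object is \emph{cellular} if it is a cellular extension of the empty object.

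\begin{proposition}\label{weak}
There are functors $M_i:\Alg_i^\op\times\Cat_\omega\to\Spc$ for $0\leq i\leq\omega$, with natural maps $M_{i+1}\to M_i$, such that $M_0(S,X)=\Map_{\mathbf P}(S,UX)$, $M_\omega=\lim_iM_i$, and the following hold.
\begin{enumerate}
\item[(a)] If $Z$ is cellular, then $Z\to Z[g]$ is injective.
\item[(b)] The space $M_i(\emptyset,X)$ is contractible, and $M_i(-,X)$ takes unions of chains of cellular extensions of cellular objects to limits. If $Z$ is cellular and $g$ is a $k$-cell, evaluation at $g$ gives
\[
M_i(Z[g],X)\simeq M_i(Z,X)\times_{X(\partial D_k)}X(D_k).
\]
\item[(c)] The map on cells underlying a point of $M_i(S,\bar\theta)$ is a morphism of $\Alg_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with $i=0$. Call a precategory \emph{free} if for each $k$ it has a set of generating arrows $g\in A_k(b_g)$ such that every $A_k(b)$ is freely generated by their whiskerings, indexed by the pairs $(g,\beta:b_g\to b)$. Then $A_k$ is obtained from $\ob A_k$ by attaching the diagrams $B_k(b_g,-)\times\mathbf 2$ along their objects. This is a pushout in $\Fun(B_k,\Seg)$, because free categories are free as Segal spaces. The Yoneda lemma now gives the following description.
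\begin{itemize}
\item[($*$)] Given the earlier stages of a map from a free precategory to a tower, the space of extensions over $A_k$ is the product, over the generators $g$, of the spaces of $(k+1)$-cells with the required boundary.
\end{itemize}
If $Z$ is free, build a free precategory $Z'$ one dimension at a time, using the same generators and one more. Induction on $k$ shows that $Z\to Z'$ is injective on $k$-cells and on the objects and arrows of $B_k$. Applying ($*$) to maps into precategories identifies $Z'$ with $Z[g]$. Unions of such extensions are again free. Hence cellular precategories are free and (a) holds.

Applying ($*$) to maps into $UX$ proves (b) for each finite number of stages, by induction, and we then pass to the limit. Statement (c) holds because $U\bar\theta$ is the underlying precategory of $\bar\theta$.

Now suppose that $M_i$ has been constructed. By (b) we have
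\[
M_i(\Fr_i\theta,X)\simeq X(\theta)\simeq\Map(\bar\theta,X),
\]
naturally in $X$. By (c), the universal element acts on cells as the canonical map $\Fr_i\theta\to\bar\theta$. For an operation $\varphi$, the cell $w$ therefore extends this element over $E_\varphi$, by (b). The Yoneda lemma turns this extension into a natural section
\[
\sigma_\varphi:M_i(\Fr_i\theta,X)\longrightarrow M_i(E_\varphi,X)
\]
of the restriction map.

A \emph{partial structure} on $S\in\Alg_i$ is a set $J$ of pairs $(\varphi,a)$, with an extension $\bar a$ chosen for each. Using the maps $\bar a^*$ and $\sigma_\varphi$, put
\[
M(S,J)=M_i(S,X)\times_{\prod_JM_i(E_\varphi,X)}\prod_JM_i(\Fr_i\theta,X).
\]
For $S\in\Alg_{i+1}$, define $M_{i+1}(S,X)=M(S,J_S)$, where $J_S$ contains all pairs. This is functorial, and (c) follows from the definition of $\sigma_\varphi$.

Let $S$ be cellular in $\Alg_i$ and let $(\varphi,a)\notin J$. Form $S'=S\amalg_{\Fr_i\theta}E_\varphi$ along $a$. By (a), $J$ remains a partial structure on $S'$, and we enlarge it to $J'$ by adding $(\varphi,a)$ with its tautological extension. By (b),
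\[
M(S',J)\simeq M(S,J)\times_{M_i(\Fr_i\theta,X)}M_i(E_\varphi,X).
\]
Pulling back along the section $\sigma_\varphi$ shows that $M(S',J')\to M(S,J)$ is an equivalence.

Treat all the missing pairs in this way, and repeat the process countably many times. Since pasting schemes are finite, the union is an object $\widehat S$ of $\Alg_{i+1}$. It is free on $(S,J)$ by the universal properties of the pushouts; compare \cite{nik}. Thus $S\to\widehat S$ is a cellular extension in $\Alg_i$, and (b) gives
\[
M_{i+1}(\widehat S,X)\simeq M(S,J).
\]

Suppose that $Z\in\Alg_{i+1}$ is cellular in $\Alg_i$, and write $Z[g]_j$ for a cell attachment formed in $\Alg_j$. Then $Z[g]_{i+1}$ is free on $(Z[g]_i,J_Z)$, so it is a cellular extension of $Z$ in $\Alg_i$. By transfinite induction, cellular objects of $\Alg_{i+1}$ are cellular in $\Alg_i$, and (a) follows. We also obtain
\[
M_{i+1}(Z[g]_{i+1},X)\simeq M(Z[g]_i,J_Z)\simeq M_{i+1}(Z,X)\times_{X(\partial D_k)}X(D_k).
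\]
The rest of (b) follows from the statement for $M_i$, since $J_\emptyset$ is empty and $S\mapsto J_S$ preserves unions of chains.

It remains to treat $i=\omega$. If $Z\in\Alg_\omega$ is cellular in every $\Alg_i$ with $i$ finite, then $Z[g]_\omega$ is the union of
\[
Z\to Z[g]_i\to Z[g]_{i+1}\to\cdots,
\]
and these are cellular extensions in $\Alg_i$. Hence cellular objects of $\Alg_\omega$ are cellular in every $\Alg_i$. For such $Z$, cofinality of the diagonal gives
\[
M_\omega(Z[g]_\omega,X)\simeq\lim_i\lim_{j\geq i}M_i(Z[g]_j,X)\simeq\lim_iM_i(Z[g]_i,X).
\]
All three statements now follow from the finite cases.
\end{proof}

\begin{definition}
A point $p\in M_i(S,X)$ is \emph{full} if, for every $k\geq0$ and every $b:\partial D_k\to S$, each component of the fibre of $X(D_k)\to X(\partial D_k)$ over $pb$ contains the image of a $k$-cell of $S$ with boundary $b$. A \emph{model} of $X$ is a semistrict $\omega$-category $S$ with a full $p\in M_\omega(S,X)$.
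\end{definition}

Thus $p$ is essentially surjective on objects and on every iterated hom, which is the usual criterion for an equivalence of higher categories.

\begin{lemma}\label{extend}
Every precategory $S$ with a full $p\in M_0(S,X)$ underlies a model of $X$.
\end{lemma}
\begin{proof}
Suppose that $S\in\Alg_i$ and that $p\in M_i(S,X)$ is full. For each pair $(\varphi,a)$, the point $\sigma_\varphi(a^*p)$ lies over $a^*p$. By Proposition \ref{weak}(b) it amounts to a cell of $X$ whose boundary comes from $S$. Fullness supplies an extension $\bar a:E_\varphi\to S$ and a path $\bar a^*p\simeq\sigma_\varphi(a^*p)$. These choices lift $S$ to $\Alg_{i+1}$ and $p$ to $M_{i+1}(S,X)$. The map on cells is unchanged, so we may continue for all $i$.
\end{proof}

\begin{lemma}\label{unique}
Any two models $(S,p)$ and $(S',p')$ of $X$ are joined by trivial fibrations $S\leftarrow Z\to S'$ of semistrict $\omega$-categories.
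\end{lemma}
\begin{proof}
Starting from $Z=\emptyset$, we build a cellular $Z$ with maps $q:Z\to S$ and $q':Z\to S'$ and a path $q^*p\simeq q'^*p'$ in $M_\omega(Z,X)$. Let $b:\partial D_k\to Z$, and let $u$ be a cell of $S$ with boundary $qb$. Transport $pu$ along the path to a cell with boundary $p'q'b$. By fullness this is joined, in the fibre, to $p'u'$ for some $u'$ with boundary $q'b$.

Attach a cell $g$ along $b$, and send it to $u$ and $u'$. The path extends over $Z[g]$ by Proposition \ref{weak}(b). The same construction applies with $S$ and $S'$ exchanged, and (b) allows passage to unions of chains. The small object argument therefore makes both $q$ and $q'$ trivial fibrations.
\end{proof}

\begin{lemma}\label{reflect}
In a model $(S,p)$, a cell $u$ is weakly invertible if and only if $pu$ is weakly invertible.
\end{lemma}
\begin{proof}
The map $p$ preserves identities and binary composites up to paths, and weak invertibility in $X$ is invariant under paths. So $p$ preserves weak invertibility, by coinduction. Conversely, suppose that $pu$ is weakly invertible. Fullness lifts a weak inverse to a cell $v$, and then lifts the two witnesses to cells $1\to vu$ and $uv\to1$ with weakly invertible images. Hence the class of cells with weakly invertible image has the defining property of $W$.
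\end{proof}

\section{Equivalences in general higher categories}

We now apply Lemma \ref{key} once in each dimension. Since the factorization in $\Cat$ is functorial, the inverses that it adjoins are compatible with whiskering.

\begin{proposition}\label{tower}
For every $X\in\Cat_\omega$ there are a precategory $S$ and a full $p\in M_0(S,X)$ such that a cell $u$ of $S$ is an isomorphism whenever $pu$ is invertible.
\end{proposition}
\begin{proof}
Choose a set of objects meeting every component of $X(D_0)$. Suppose that $A_0,\dots,A_{k-1}$ and the corresponding stages of $p$ have been constructed. They determine
\begin{itemize}
\item an ordinary category $B=B_k$;
\item a functor $O:B\to\mathbf{Set}$ of $k$-cells, which is $\Hom_{A_{k-1}}$ if $k\geq1$;
\item a diagram $Y':B\to\Seg$ of complete Segal spaces, obtained by restricting the $k$th stage of $UX$; and
\item a natural transformation $O\to\ob Y'$.
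\end{itemize}
We must construct $A_k:B\to\Cat$ with $\ob A_k=O$, together with an extension $A_k\to Y'$ which is pointwise conservative and surjective on $\pi_0$ of mapping spaces.

Let $Y(b)$ be the Segal space with objects $O(b)$ and with the mapping spaces of $Y'(b)$, so that
\[
Y_m=Y'_m\times_{(Y'_0)^{m+1}}O^{m+1}.
\]
Taking $\pi_0$ levelwise gives a strict diagram of categories $hY:B\to\Cat$, and $Y\to hY$ is pointwise conservative.

For each $b$ and each arrow of $hY(b)$, attach to $O$ a copy of $B(b,-)\times\mathbf 2$ along the source and target of that arrow. The result is a diagram $F:B\to\Cat$ of free categories. As in ($*$), choosing a representative of each arrow gives a map $F\to Y$ under $O$. The composite $F\to hY$ is pointwise full.

Now factor this composite, functorially in $b$, as
\[
F(b)\longrightarrow A_k(b)\longrightarrow hY(b),
\]
an iterated localization followed by a conservative functor. By Lemma \ref{key}, $F\to A_k$ is pointwise an iterated $\infty$-localization. Factorization systems lift pointwise to functor $\infty$-categories \cite[5.2.8.18]{htt}. After passing to associated $\infty$-categories, the square
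\[
\begin{array}{ccc}
F&\longrightarrow&Y\\
\downarrow&&\downarrow\\
A_k&\longrightarrow&hY
\end{array}
\]
therefore has a diagonal in $\Fun(B,\Cat_\infty)$.

Compose this diagonal with the pointwise fully faithful map $Y\to Y'$. Since $Y'$ is pointwise complete, the result is a map $A_k\to Y'$ of diagrams of Segal spaces under $F$, and in particular under $O$. It is surjective on $\pi_0$ of mapping spaces because $F\to hY$ is full. It is conservative because $A_k\to hY$ is. This completes the inductive step.
\end{proof}

\begin{theorem}\label{all}
Let $X$ be an $(\infty,\infty)$-category.
\begin{enumerate}
\item $X$ has a model whose isomorphisms are exactly the cells that become invertible in $X$. Every other model is joined to this one by a span of trivial fibrations.
\item $X$ has a model with strict inverses if and only if it is coinductively complete.
\end{enumerate}
In particular, for finite $n$ every $(\infty,n)$-category has a model in which every weakly invertible cell, of every dimension, is an isomorphism.
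\end{theorem}
\begin{proof}
A map of towers sends isomorphisms to invertible cells. The first statement therefore follows from Proposition \ref{tower} and Lemmas \ref{extend} and \ref{unique}.

Suppose that $X$ is coinductively complete, and let $u$ be weakly invertible in this model. Then $pu$ is weakly invertible by Lemma \ref{reflect}, and hence invertible. So $u$ is an isomorphism.

Conversely, let $(S,p)$ be any model with strict inverses, and let $c$ be a weakly invertible $k$-cell of $X$. Apply fullness to the iterated sources and targets of $c$ in order of dimension, and then to $c$ itself. This gives a cell $u$ with $pu\simeq c$ in $X(D_k)$. By Lemma \ref{reflect}, $u$ is weakly invertible, and hence an isomorphism. Thus $c$ is invertible.
\end{proof}

\section{Application: monoidal bicategories}

Gurski \cite[Section 6]{gur} used biadjoint biequivalences to make coherent choices of inverse objects in a Picard 2-category, that is, a monoidal bicategory whose objects are all weakly invertible. Such inverses can in fact be made strict, with no invertibility assumption on the other objects or on the 1-cells.

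\begin{corollary}
Every monoidal bicategory is monoidally biequivalent to a $\Gray$-monoid in which the weakly invertible objects form a group under $\otimes$ and every equivalence 1-cell is an isomorphism. In particular, every Picard 2-category is monoidally biequivalent to a $\Gray$-monoid whose objects form a group.
\end{corollary}
\begin{proof}
By \cite{gps} we may start with a $\Gray$-monoid, regarded as a $\Gray$-category $G$ with one object. Choose a cofibrant replacement $Q\to G$ with one object. By Proposition \ref{unit}, $\Lambda Q$ has one object and $Q\to\Lambda Q$ is a triequivalence. Both maps are therefore monoidal biequivalences of $\Gray$-monoids. The weakly invertible objects and the equivalence 1-cells of the resulting $\Gray$-monoid are the biequivalences and the equivalence 2-cells of $\Lambda Q$, and these are isomorphisms.
\end{proof}

\end{document}
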